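# Veksler's extension theorem beyond pervasive spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilokopytov recently proved the theorems of Veksler and Riesz–Kantorovich for order continuous operators on pervasive Archimedean ordered vector spaces. We replace pervasiveness by a strictly weaker decomposition property. This property is necessary and sufficient for the extension theorem together with its explicit formula. It holds in every space with the Riesz decomposition property and in every unital algebra of bounded functions. It also yields Ogasawara's band projection theorem. For order unit spaces, and for spaces whose completion is a function or sequence space, we obtain further exact characterizations. Necessity rests on a separation theorem for order continuous operators that needs no order continuous functionals.

## 1. Introduction and results

Throughout, $E$ is a directed Archimedean ordered vector space and $G=E^\delta$ is its Dedekind completion. Every element of $G$ is the supremum of the elements of $E$ below it and the infimum of those above it. The letter $F$ always denotes a Dedekind complete vector lattice. For elements of $G$ we write
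$$[p,q]_E=[p,q]\cap E,\qquad \langle g\rangle=[-g,g]_E .$$
The notation $Q\downarrow0$ means that $Q\subset G$ is nonempty and downward directed, with infimum $0$.

A net $(x_\alpha)$ converges in order to $x$ in $E$ if there is $P\subset E$ with $\inf P=0$ such that each $p\in P$ eventually dominates $\pm(x_\alpha-x)$. This is the restriction of order convergence in $G$ [4, Proposition 2.19]. The *order adherence* of a set consists of the order limits of nets in it. We write $L$, $L_r$ and $L_{oc}$ for the spaces of linear, regular and order continuous operators. RDP stands for the Riesz decomposition property.

When $E$ is a vector lattice, the theorems of Veksler, Riesz–Kantorovich and Ogasawara give the following statements for every $F$.

* **(V)** Restriction is an order isomorphism of $L_{oc}(G,F)$ onto $L_{oc}(E,F)$. We denote its inverse by $T\mapsto T^\delta$.
* **(RK)** $L_{oc}(E,F)$ is a vector lattice, and $T^+a=\sup T[0,a]_E$ for $a\in E_+$.
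* **(O)** $L_{oc}(E,F)$ is a vector lattice, and it is the range of a linear projection $\Pi$ on $L_r(E,F)$ with $0\le \Pi R\le R$ for all $R\ge0$.

We say that $E$ has one of these properties if the statement holds for every $F$. Property (V) makes $L_{oc}(E,F)$ a Dedekind complete vector lattice in which increasing suprema are computed pointwise on $E_+$. It also implies that every order continuous operator from $E$ into a directed Archimedean space $Y$ has a unique order continuous extension $E^\delta\to Y^\delta$.

### Previous results

The best previous result, to my knowledge, is due to Bilokopytov [3, Theorems 3.11 and 3.12]. Call $E$ *pervasive* if $[0,g]_E\ne\{0\}$ for every $0<g\in G$. He proves that pervasive spaces have (V) and (RK), with
$$(T^\delta)^+g=\sup T[0,g]_E\qquad(g\in G_+).$$
Applied to the inclusion $E\to G$, this formula forces pervasiveness. So that construction cannot reach any other space.

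On arbitrary $E$, Avilés and Bilokopytov [2] extend the much smaller class of operators that preserve all suprema. For spaces with the RDP, Hauser and Kalauch [5] prove an Ogasawara theorem for the directed variants of order convergence. Kalauch and Malinowski [6] show that pervasiveness and the RDP are independent, and that both imply *weak pervasiveness*. The latter does not imply (V), as Example 8 below shows.

### New results

Let $\mathcal Z=\mathcal Z_E$ be the smallest family of subsets of $E$ satisfying the following rules.

* **(Z1)** If $0\in C$, then $C\in\mathcal Z$.
* **(Z2)** If $Q\downarrow0$ and $C+\langle q\rangle\in\mathcal Z$ for every $q\in Q$, then $C\in\mathcal Z$.

Put $\operatorname{cl}C=\{x\in E:C-x\in\mathcal Z\}$. One application of (Z2) shows that $\operatorname{cl}C$ contains the order adherence of $C$. This is all that our examples need.

For $c\in E_+$ and $p,q\in G_+$, consider the convex set
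$$D(c;p,q)=\{x+y:\ x\in[0,p]_E,\ y\in[0,q]_E,\ x+y\le c\}.$$

**Definition.** $E$ has the *lower decomposition property* (LDP) if $c\in\operatorname{cl}D(c;a,b)$ whenever $a,b,c\in E_+$ and $c\le a+b$.

**Theorem A.** *For every directed Archimedean $E$, the following are equivalent.*

1. *$E$ has the LDP.*
2. *$E$ has (V), and for all $F$, all $T\in L_{oc}(E,F)$ and all $a_1,\dots,a_n\in E_+$,*
$$(T^\delta)^+(a_1\wedge\dots\wedge a_n)=\sup\{Tx:\ x\in E,\ 0\le x\le a_1,\dots,a_n\}.\tag{1}$$

*These conditions imply (RK) and (O). They hold if $E$ is pervasive, if $E$ has the RDP, or if $E$ is a unital algebra of bounded real functions with the pointwise order.*

The conclusion (O) is not obtained in [3], even for pervasive spaces. The next two characterizations do not involve formula (1).

**Theorem B.** *If $E$ has an order unit, the following are equivalent.*

1. *$c\in\operatorname{cl}D(c;a,b)$ whenever $a,b,c$ are order units and $c\le a+b$.*
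2. *$E$ has (V) and (O).*
3. *$E$ has (O).*

*These conditions hold whenever the norm completion of $E$ has the RDP.*

Say that $G$ has property $(\Delta)$ if the order adherence of each order bounded subset of $G$ is order closed. Ideals of $\mathbb R^\Gamma$ have $(\Delta)$, and so do ideals of $L_0(\mu)$ for $\sigma$-finite $\mu$. In these cases the adherence of an order bounded set is its closure for pointwise convergence and for local convergence in measure, respectively.

**Theorem C.** *If $G$ has $(\Delta)$, the following are equivalent.*

1. *For all $a,b\in E_+$, the interval $[0,a+b]_E$ is the order adherence of $[0,a]_E+[0,b]_E$ in $E$.*
2. *For all $F$ and all $T\in L_{oc}(E,F)$, the map $a\mapsto\sup T[0,a]_E$ is additive on $E_+$.*
3. *For all $a\in E_+$, the interval $[0,a]_G$ is the order adherence of $[0,a]_E$ in $G$.*
4. *$E$ has (V) and (RK).*

The necessity statements use the following theorem. It is false with functionals in place of operators, since $C[0,1]$ has no nonzero order continuous functional.

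**Theorem D.** *Let $C\subset E$ be nonempty and convex. Then $x\in\operatorname{cl}C$ if and only if, for all $F$, all $T\in L_{oc}(E,F)$ and all $f\in F$, the inequality $T(C)\le f$ implies $Tx\le f$.*

### Tools and sources of ideas

We use these classical results from [1, Theorems 1.18, 1.25, 1.56, 1.57 and 1.65].

* Every sublinear map from a vector space into $F$ dominates a linear map (Hahn–Banach–Kantorovich).
* For a vector lattice $X$, the space $L_{oc}(X,F)$ is a band in the Dedekind complete lattice of order bounded operators. The lattice operations are given by the Riesz–Kantorovich formulas.
* An order bounded $S:X\to F$ is order continuous if and only if $\inf_{p\in P}|Sp|=0$ whenever $P$ decreases to $0$ in $X$.
* A positive order continuous operator from an order dense majorizing sublattice of $X$ into $F$ has a positive order continuous extension to $X$ (Veksler).

Building the extension from an additive supremum follows [3]. Working on the cone of finite infima is an idea from the Choquet–Meyer theory of simplexes. Lemma 2 uses the north-west corner rule from transportation problems. The target space in the proof of Theorem D is suggested by the collapsing algebras of Boolean-valued analysis, but no set theory is needed.

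## 2. Separation

For a linear map $T:E\to F$ and $g\in G_+$, put $m_T(g)=\sup T\langle g\rangle$ when this supremum exists.

**Lemma 1.** *$T$ is order continuous if and only if $m_T(g)$ exists for every $g\in G_+$ and $\inf_{q\in Q}m_T(q)=0$ whenever $Q\downarrow0$.*

*Proof.* For sufficiency, take an order null net $(x_\alpha)$ and apply the condition to the suprema in $G$ of the bounded tails of $(|x_\alpha|)$.

For necessity, direct the pairs $(q,x)$ with $q\in Q$ and $x\in\langle q\rangle$ by decreasing $q$. The net $(q,x)\mapsto x$ is order null, and the tails of its image are the sets $T\langle q\rangle$. Hence these sets are eventually bounded, and their suprema decrease to $0$. Taking $Q=\{g/k:k\in\mathbb N\}$ shows that every $m_T(g)$ exists. ∎

**Proof of Theorem D.** By translation, assume that $x=0$.

Fix $T\in L_{oc}(E,F)$. Consider the family of sets $B\subset E$ such that every upper bound of $T(B)$ is positive. It satisfies (Z1). It also satisfies (Z2): if $T(B)\le f$, then $T(B+\langle q\rangle)\le f+m_T(q)$, and Lemma 1 applies. So this family contains $\mathcal Z$, which proves one direction.

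Now suppose that $C\notin\mathcal Z$. We construct $F$, an element $\mathbf 1>0$ of $F$, and $T\in L_{oc}(E,F)$ with $T(C)\le-\mathbf 1$.

*The target space.* Let $\mathcal Q$ be the set of all $Q\downarrow0$, with the discrete topology. The product $\Omega=\mathcal Q^{\mathbb N}$ is completely metrizable, hence a Baire space. For each $Q\in\mathcal Q$, the sequences in which $Q$ occurs form a dense open set.

Let $F_0$ be the space of real Borel functions on $\Omega$, modulo equality off a meager set. It is an Archimedean vector lattice in which $\mathbf 1>0$. Put $F=F_0^\delta$.

*A sublinear map.* By (Z2), we can recursively choose $q_n(\omega)\in\omega_n$, depending only on $\omega_1,\dots,\omega_n$, such that
$$C+\langle q_1(\omega)\rangle+\dots+\langle q_n(\omega)\rangle\notin\mathcal Z .$$
The set
$$W_\omega=\bigcup_n\big(\langle q_1(\omega)\rangle+\dots+\langle q_n(\omega)\rangle\big)$$
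is convex and symmetric. By (Z1), $0\notin C+W_\omega$. Consequently, for $\lambda,\mu\ge0$,
$$0\in\lambda W_\omega+\mu C\quad\Longrightarrow\quad\mu\le\lambda.\tag{2}$$
For $z\in E$ and $g\in G_+$, define
$$\rho_z(\omega)=\inf\{\lambda-\mu:\ \lambda,\mu\ge0,\ z\in\lambda W_\omega+\mu C\},$$
$$\kappa_g(\omega)=\inf\{\lambda>0:\ g\le\lambda q_n(\omega)\text{ for some }n\}.$$
Each is the infimum of a sequence of locally constant extended-real functions, and so is Borel. The function $\kappa_g$ is finite on the dense open set where $\{g/k:k\in\mathbb N\}$ occurs.

If $z\in\langle g\rangle$ and $g\le\lambda q_n(\omega)$, then $\pm z\in\lambda W_\omega$. This gives $\rho_z(\omega)\le\lambda$ directly, and $\rho_z(\omega)\ge-\lambda$ by (2). Thus
$$|\rho_z|\le\kappa_g\qquad(z\in\langle g\rangle).$$
So $\rho_z$ and $\kappa_g$ define elements of $F_0$. Since $C$ and $W_\omega$ are convex, $z\mapsto\rho_z$ is sublinear. Choose a linear $T:E\to F$ with $Tz\le\rho_z$ for all $z$. Then $T(C)\le-\mathbf 1$ and $m_T(g)\le\kappa_g$.

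*Order continuity.* Let $Q\downarrow0$, and let $f\in F_0$ satisfy $f\le\kappa_q$ for all $q\in Q$. Fix a Borel representative of $f$ and an integer $k\ge1$.

The dense open set where $kQ$ occurs is a disjoint union of open cylinders. Each cylinder is determined by an initial segment $(\omega_1,\dots,\omega_n)$ ending at the first occurrence of $kQ$. On such a cylinder $q_n=kq$ for a fixed $q\in Q$, so $\kappa_q\le1/k$ there.

Thus $\{f>1/k\}$ is meager in each of these disjoint open sets, and hence meager in $\Omega$. As $k$ was arbitrary, $f\le0$. Therefore $\inf_{q\in Q}\kappa_q=0$ in $F_0$, and so in $F$. By Lemma 1, $T$ is order continuous. ∎

## 3. Positive parts of restrictions

In the pervasive case, extensions are unique because $E$ is dense in $G$ for order convergence. The next lemma replaces that argument.

**Lemma 2.** *Suppose that $S|_E$ has a positive part in $L(E,F)$ for every $S\in L_{oc}(G,F)$. Then $(S|_E)^+=S^+|_E$ for every such $S$.*

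*Proof.* If $X,Y$ are restrictions of members of $L_{oc}(G,F)$, then $X\sqcap Y:=X-(X-Y)^+$ is their infimum in $L(E,F)$. For such restrictions with $X\le X'$ and $Y\le Y'$, we have
$$X\sqcap Y'+X'\sqcap Y\le X\sqcap Y+X'\sqcap Y'.\tag{3}$$
Indeed, the right side is the infimum of $X+X'$, $X+Y'$, $Y+X'$ and $Y+Y'$. The left side lies below each of these.

Put $Z=S^+|_E\sqcap S^-|_E\ge0$. Since $(S|_E)^+=S^+|_E-Z$, we must show that $Z=0$.

Let $e\in E_+$. Suppose that $e\le p+q$, where $p=\bigwedge_{i=1}^ma_i$ and $q=\bigwedge_{j=1}^nb_j$ with $a_i,b_j\in E_+$. Since $\bigwedge_i(a_i-p)=0$, there are disjoint band projections $\pi_i$ on $G$ with sum $I$ and $\pi_ia_i=\pi_ip$. Choose $\sigma_j$ in the same way for $q$. Put $X_0=Y_0=0$ and
$$X_i=S^+(\pi_1+\dots+\pi_i)|_E,\qquad Y_j=S^-(\sigma_1+\dots+\sigma_j)|_E,$$
$$Z_{ij}=X_i\sqcap Y_j-X_{i-1}\sqcap Y_j-X_i\sqcap Y_{j-1}+X_{i-1}\sqcap Y_{j-1}.$$
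By (3), $Z_{ij}\ge0$. Telescoping gives $\sum_{i,j}Z_{ij}=Z$ and
$$\sum_jZ_{ij}=X_i\sqcap Y_n-X_{i-1}\sqcap Y_n\le X_i-X_{i-1}=S^+\pi_i|_E .$$
Likewise $\sum_iZ_{ij}\le S^-\sigma_j|_E$. Since $e\le a_i+b_j$ for all $i,j$,
$$Ze\le\sum_{i,j}Z_{ij}(a_i+b_j)\le\sum_iS^+\pi_ia_i+\sum_jS^-\sigma_jb_j=S^+p+S^-q.$$

Given $g\in[0,e]_G$, let $p$ and $q$ decrease to $g$ and $e-g$ through finite infima of elements of $E_+$. Order continuity gives $Ze\le S^+g+S^-(e-g)$. Taking the infimum over $g$ yields $Ze\le(S^+\wedge S^-)e=0$. ∎

## 4. Sufficiency in Theorems A and B

We treat both theorems together. Take $u=0$ for Theorem A, and let $u$ be an order unit for Theorem B. Put
$$K=\{a\in E:\ a\ge\varepsilon u\text{ for some }\varepsilon>0\}.$$
Thus $K$ is $E_+$ in the first case and the set of order units in the second. Throughout this section we assume that
$$c\in\operatorname{cl}D(c;a,b)\quad\text{whenever }a,b,c\in K\text{ and }c\le a+b.\tag{4}$$

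Let $\mathcal P$ be the set of infima in $G$ of nonempty finite subsets of $K$. It is closed under sums, multiplication by positive numbers, and finite infima. For each $g\in G_+$, the set $\{p\in\mathcal P:p\ge g\}$ decreases to $g$.

The space $E^\rho=\mathcal P-\mathcal P$ contains $E$. It is a sublattice of $G$, because $(p-q)\wedge0=p\wedge q-q$. It is majorizing. It is also order dense: if $g>0$, there is $x\in E$ with $x\le g$ and $x\not\le0$, and then $0<x^+\le g$.

**Lemma 3.** *Let $T\in L(E,F)$ satisfy $T\le S$ for some $S\in L_{oc}(E,F)$. If $p,q\in\mathcal P$, $c\in K$ and $c\le p+q$, then*
$$Tc\le\sup TD(c;p,q).$$

*Proof.* The supremum exists because $T[0,c]_E\le m_S(c)$. Call $(m,n)$ *good* if the assertion holds whenever $p$ is an infimum of $m$ elements of $K$ and $q$ is an infimum of $n$ elements of $K$.

First let $a,b\in K$ and $f=\sup TD(c;a,b)$. For $d\in D(c;a,b)$ we have $c-d\ge0$, so
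$$Tc=Td+T(c-d)\le f+S(c-d).$$
Thus $SD(c;a,b)\le f+Sc-Tc$. By (4) and Theorem D, $Sc\le f+Sc-Tc$. Hence $(1,1)$ is good.

Next suppose that $(m,n)$ and $(1,n)$ are good. We show that $(m+1,n)$ is good. Let $p,q$ be infima of $m,n$ elements of $K$, let $a,c\in K$ with $c\le p\wedge a+q$, and put $f=\sup TD(c;p\wedge a,q)$.

Take $x\in[0,p]_E$ and $y\in[0,q]_E$ with $x+y\le c$. Choose $\varepsilon>0$ with $\varepsilon u\le p,c$. For $0<t<1$, put
$$x_t=(1-t)x+t\varepsilon u,\qquad y_t=(1-t)y.$$
Then $x_t\in K$, $x_t\le p$ and $x_t+y_t\le c$. Moreover, $q-y_t\ge tq$ is an infimum of $n$ elements of $K$. We have
$$x_t\le a+(q-y_t),\qquad y_t+D(x_t;a,q-y_t)\subset D(c;p\wedge a,q).$$
Since $(1,n)$ is good, $T(x_t+y_t)\le f$. Letting $t\to0$ gives $T(x+y)\le f$. Since $(m,n)$ is good,
$$Tc\le\sup TD(c;p,q)\le f.$$

Induction shows that every $(m,1)$ is good. By symmetry, every $(1,n)$ is good. A second induction gives all $(m,n)$. ∎

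**Proposition 4.** *For $T$ as in Lemma 3, there is a positive $U_T\in L_{oc}(G,F)$ such that*
$$U_Tp=\sup T[0,p]_E\qquad(p\in\mathcal P).$$
*Its restriction to $E$ is the positive part of $T$ in $L(E,F)$.*

*Proof.* The map $\tau(p)=\sup T[0,p]_E$ is increasing, positively homogeneous and superadditive on $\mathcal P$.

Let $c\in[0,p+q]_E$, and choose $\varepsilon>0$ with $\varepsilon u\le p+q$. Apply Lemma 3 to $(1-t)c+t\varepsilon u$ and let $t\to0$. This gives $Tc\le\tau(p)+\tau(q)$. Hence $\tau$ is additive, and
$$U(p-q)=\tau(p)-\tau(q)$$
defines a positive linear operator on $E^\rho$.

Let $Q$ decrease to $0$ in $E^\rho$, and hence in $G$. Then
$$Q'=\{p\in\mathcal P:\ p\ge q\text{ for some }q\in Q\}\downarrow0.$$
By Lemma 1,
$$0\le\inf U(Q)\le\inf_{p\in Q'}\tau(p)\le\inf_{p\in Q'}m_S(p)=0.$$
Thus $U$ is order continuous. Veksler's theorem for lattices extends it to the required operator $U_T$.

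For $a\in K$ we have $Ta\le U_Ta$. We also have $U_Ta\le Ra$ for every $R\in L(E,F)$ with $R\ge0$ and $R\ge T$. Applying these inequalities to $a+\varepsilon u$ and letting $\varepsilon\to0$ extends them to all $a\in E_+$. Hence $U_T|_E=T^+$. ∎

**Proof of (V), (1) and (RK).** Let $T\in L_{oc}(E,F)$. The operator $U_T-U_{-T}$ is order continuous, and its restriction to $E$ is $T^+-(-T)^+=T$. So restriction is surjective.

Let $S\in L_{oc}(G,F)$ be any extension of $T$. Clearly $U_T\le S^+$ on $\mathcal P$, and hence on $G_+$ by order continuity. By Proposition 4 and Lemma 2, these two operators agree on $E$. A positive operator that vanishes on a majorizing subspace is zero. Therefore
$$S^+=U_T,\qquad\text{and similarly}\qquad S^-=U_{-T}.$$
So the extension is unique. If $T\ge0$, then $U_{-T}=0$, so the extension is positive. This proves (V).

When $u=0$, the identity $(T^\delta)^+=U_T$ gives (1). Its case $n=1$ gives (RK). ∎

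**Proof of (O).** By (V), $L_{oc}(E,F)$ is a vector lattice. For a positive $R\in L(E,F)$, let
$$\mathcal S_R=\{S\in L_{oc}(E,F):0\le S\le R\}.$$
By Proposition 4, any two order continuous operators have a supremum in $L(E,F)$, and it is order continuous. So $\mathcal S_R$ is upward directed.

The extensions $S^\delta$ of its members form an increasing net. This net is pointwise bounded on $G_+$ because $E$ is majorizing. Its pointwise supremum is order continuous by Ogasawara's theorem on $G$. Restricting this supremum to $E$ shows that $\mathcal S_R$ has a greatest element, which we call $\Pi R$.

The map $\Pi$ is positively homogeneous and superadditive. For subadditivity, let $R_1,R_2\ge0$ and $S=\Pi(R_1+R_2)$. Proposition 4 applies to $S-R_1\le S$. So $S_2=(S-R_1)^+$ exists in $L(E,F)$ and is order continuous. It satisfies $S_2\le S$ and $S_2\le R_2$, while $0\le S-S_2\le R_1$. Hence $S\le\Pi R_1+\Pi R_2$.

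Thus $\Pi$ extends linearly to $L_r(E,F)$. It takes values in $L_{oc}(E,F)$ and fixes the positive cone of that lattice, hence all of it. ∎

## 5. Necessity in Theorems A and B

Assume either condition 2 of Theorem A or condition 3 of Theorem B. Let $c\le a+b$ be as in condition 1 of the same theorem, and put $D=D(c;a,b)$. It suffices to prove that
$$\sup S(D)\ge Sc\quad\text{for every $F$ and every positive }S\in L_{oc}(E,F).\tag{5}$$
Indeed, given $T\in L_{oc}(E,F)$, let $S$ be its positive part in the lattice $L_{oc}(E,F)$. For $d\in D$,
$$Tc\le\sup T(D)+S(c-d).$$
By (5), $Tc\le\sup T(D)$. Theorem D then gives $c\in\operatorname{cl}D$.

**Theorem A, 2 ⇒ 1.** For $x\in[0,a\wedge c]_E$, we have $x+[0,b\wedge(c-x)]_E\subset D$. Also $(x+b)\wedge c\ge c-a\wedge c+x$. By (1),
$$\sup S(D)\ge Sx+S^\delta\big(b\wedge(c-x)\big)=S^\delta\big((x+b)\wedge c\big)\ge Sc-S^\delta(a\wedge c)+Sx.$$
Taking the supremum over $x$ and using (1) again gives (5). ∎

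**Theorem B, 3 ⇒ 1.** Here $w=(a,b,c)$ is an order unit of $E^3$. For $v\in E_+^3$, put
$$\psi(v)=\sup SD(v_3;v_1,v_2).$$
This map is positive, increasing, superadditive and positively homogeneous. For $v\in E^3$, define
$$\rho(v)=\inf\{t\psi(w)-\psi(tw-v):\ t\ge0,\ tw\ge v\}.$$
The set is nonempty. It is bounded below by $-s\psi(w)$ whenever $s\ge0$ and $v\ge-sw$. Superadditivity of $\psi$ makes $\rho$ sublinear.

Choose a linear $\Theta\le\rho$. Then $\Theta w\le\psi(w)$. For $v\ge0$ we have $\rho(-v)\le-\psi(v)$, so $\Theta v\ge\psi(v)\ge0$. Hence
$$\Theta v=R_1v_1+R_2v_2+R_3v_3$$
with positive operators $R_i$. Testing on $(x,0,x)$ and $(0,x,x)$ for $x\in E_+$ gives
$$R_1+R_3\ge S,\qquad R_2+R_3\ge S.$$

Put $S_i=\Pi R_i$, and let $S_0=S_1\wedge S_2\ge0$ in the lattice $L_{oc}(E,F)$. Applying $\Pi$ to the last two inequalities gives $S_0+S_3\ge S$. Therefore
$$\sup S(D)=\psi(w)\ge\Theta w\ge S_1a+S_2b+S_3c\ge S_0(a+b)+S_3c\ge Sc.$$
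This is (5). Since 2 ⇒ 3 is trivial, the equivalences in Theorem B follow. ∎

## 6. Proof of Theorem C

**1 ⇒ 2.** The map is always superadditive. By order continuity, every upper bound of $T([0,a]_E+[0,b]_E)$ also bounds $T[0,a+b]_E$. This gives subadditivity.

**2 ⇒ 3.** The additive map in condition 2 extends to a positive operator, which is the positive part of $T$ in $L(E,F)$. Let $g\in[0,a]_G$. By Lemma 2,
$$Sg\le S^+a=\sup S[0,a]_E\qquad\text{for all $F$ and all }S\in L_{oc}(G,F).$$
Theorem D, applied to the space $G$, shows that $C=[0,a]_E-g$ belongs to $\mathcal Z_G$. Note that $C\subset[-a,a]_G$. Put
$$A=\{h\in[0,a]_G:\ h\ge|z|\text{ for some }z\in C\}.$$
By $(\Delta)$, its order adherence $\overline A$ is order closed.

Consider the family of sets $B\subset G$ such that, for every $h\in G_+$,
$$B\subset C+[-h,h]_G\quad\Longrightarrow\quad h\wedge a\in\overline A.$$
It satisfies (Z1), because $0\in C+[-h,h]_G$ implies $h\wedge a\in A$. It satisfies (Z2), because $(h+q)\wedge a$ decreases to $h\wedge a$ along any $Q\downarrow0$, and $\overline A$ is order closed.

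Hence $C$ belongs to this family. Taking $h=0$ gives $0\in\overline A$. So $C$ contains an order null net, which means that $g$ is an order limit of a net in $[0,a]_E$. The reverse inclusion holds because order intervals are order closed.

**3 ⇒ 1.** Write $c\in[0,a+b]_E$ as $g+h$ with $g\in[0,a]_G$ and $h\in[0,b]_G$. Then approximate $g$ and $h$ separately.

**3 ⇒ 4.** Let $T\in L_{oc}(E,F)$. By condition 3, each $g\in G$ is the order limit of a net $(x_\alpha)$ in $E$. The net $(Tx_\alpha)$ is order Cauchy, so it converges in $F$. Its limit $Sg$ does not depend on the net, since the difference of two approximating nets is order null.

This defines a linear extension $S$ of $T$, and any order continuous extension must equal $S$. Condition 3 also shows that $S$ is order bounded, that $S\ge0$ if $T\ge0$, and that
$$\sup S[0,a]_G=\sup T[0,a]_E\qquad(a\in E_+).$$
It remains to prove that $S$ is order continuous.

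Let $P\downarrow0$. Passing to a tail, assume that $P\subset[0,a]_G$ for some $a\in E_+$. Put
$$f=\inf_{p\in P}|Sp|,\qquad A'=\{h\in[0,a]_G:\ f\le m_T(h)\}.$$
For $p\in P$, choose a net $x_\alpha\to p$ in $[0,a]_E$. Then $h_\alpha=\sup_{\beta\ge\alpha}x_\beta$ decreases to $p$, and $|Sp|\le m_T(h_\alpha)$. So $h_\alpha\in A'$.

Thus $P$ lies in the order adherence of $A'$. By $(\Delta)$, so does $0$. The tail suprema of an order null net in $A'$ belong to $A'$ and decrease to $0$. Lemma 1 gives $f=0$, so $S$ is order continuous.

**4 ⇒ 2** is immediate. ∎

## 7. Examples and consequences

We first prove the final assertions of Theorems A and B.

**Proposition 5.** *Spaces with the RDP, pervasive spaces, and unital algebras of bounded real functions have the LDP. An order unit space whose norm completion has the RDP satisfies condition 1 of Theorem B.*

*Proof.* Let $a,b,c\in E_+$ with $c\le a+b$, and put $D=D(c;a,b)$. Under the RDP, $c\in D$.

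If $E$ is pervasive, [3, Corollary 3.9] gives upward directed sets $P\subset[0,a]_E$ and $Q\subset[0,b]_E$ with $P+Q\uparrow c$. So $c$ is in the order adherence of $D$.

If $E$ is a unital algebra of bounded functions, rescale so that $s=a+b\le1$. Put $h_n=\sum_{k=0}^{n-1}(1-s)^k$. Then
$$0\le ch_n\le sh_n=1-(1-s)^n\le1.$$
Thus $x_n=ach_n\in[0,a]_E$ and $y_n=bch_n\in[0,b]_E$. Moreover,
$$0\le c-x_n-y_n=c(1-s)^n\le s(1-s)^n\le1/n.$$
So $x_n+y_n\in D$ converges in order to $c$.

Finally, let $u,a,b,c$ be order units with $3\varepsilon u\le a,b,c$. Suppose that $c=x+y$ in the norm completion, with $0\le x\le a$ and $0\le y\le b$. For $0<t<1$, the pair
$$(1-t)x+t\varepsilon u,\qquad(1-t)y+t\varepsilon u$$
satisfies all the inequalities defining $D$ with margin at least $t\varepsilon u$. Sufficiently close approximants from $E$ therefore satisfy those inequalities. Hence $c$ is a norm limit, and so an order limit, of elements of $D$. ∎

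**Example 6 (the improvement is strict).** The continuous rational functions on $[0,1]$ have the RDP and are not pervasive [6, Section 4]. Theorem A applies to them.

It also applies to the polynomials in $(s,t)$ on $[-1,1]^2$, which are neither pervasive nor have the RDP. They are supremum-dense in $C([-1,1]^2)$, and no nonzero polynomial lies between $0$ and $s^+$. So they are not pervasive. Next, $(s+t)^2\le2s^2+2t^2$. A polynomial in $[0,2s^2]$ is divisible by $s^2$, and one in $[0,2t^2]$ is divisible by $t^2$. Their sum has no $st$ term, so the RDP fails.

Theorem 3.11 of [3] also treats order dense directed subspaces $H$ of a pervasive space $E$, which need not be majorizing. Such pairs satisfy the hypotheses of the next corollary, by [3, Section 3.1] and Proposition 5.

**Corollary 7.** *Let $H\subset E$ be a directed subspace with the LDP that is supremum-dense in the ideal $J$ it generates in $G$. Suppose that every $e\in E_+$ is the supremum of an upward directed subset of $H_+$. Then restriction is an order isomorphism of $L_{oc}(E,F)$ onto*
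$$\{T\in L_{oc}(H,F):\ T[0,e]_H\text{ is order bounded for every }e\in E_+\}.$$

*Proof.* Since $J=H^\delta$ is an ideal of $G$, the inclusion $H\to E$ is order continuous. So restriction maps into the displayed space. It is an order embedding by the last hypothesis.

Given $T$ in the displayed space, let $U=(T^\delta)^+$ on $J$. Suppose that $j\in J$, $0\le j\le e\in E$, and $H_+\ni h_\alpha\uparrow e$. Then $j\wedge h_\alpha\uparrow j$, so
$$Uj\le\sup_\alpha Uh_\alpha\le\sup T[0,e]_H.$$
Thus $g\mapsto\sup U([0,g]\cap J)$ is defined on $G_+$. It is additive by the RDP of $G$. It preserves increasing suprema, because $g_\alpha\uparrow g\ge j$ implies $j\wedge g_\alpha\uparrow j$. So it defines an order continuous extension of $U$ to $G$. Do the same for $-T$, subtract, and restrict to $E$. ∎

The last two examples use a simple test. Let $E\subset\ell_\infty(\Gamma)$ contain an order unit $u$ of $\ell_\infty(\Gamma)$. Suppose that for each $\gamma$ it contains an element $w_\gamma$ that vanishes at $\gamma$ and is at least $1$ elsewhere. Then $E^\delta=\ell_\infty(\Gamma)$. Indeed, given $g$ and $\gamma$, a suitable element $tu-Nw_\gamma$ lies below $g$ and agrees with it at $\gamma$.

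**Example 8 (weak pervasiveness is not enough).** Weak pervasiveness means that $[0,a\wedge b]_E\ne\{0\}$ whenever $a,b\in E$ and $a\wedge b>0$. Let $E$ consist of the pairs $(x,f)$, with $x\in\mathbb R^4$ and $f$ a convergent sequence, such that
$$x_1+x_2=x_3+x_4=\lim f.$$
The test gives $G=\mathbb R^4\times\ell_\infty$.

If $a\wedge b>0$, then $a\wedge b$ is positive at some sequence coordinate. This is because positivity at some $x_i$ forces both limits to be positive. The unit vectors at the sequence coordinates belong to $E$, so $E$ is weakly pervasive. However, the nonzero order continuous functional $x_1+x_2-x_3-x_4$ on $G$ vanishes on $E$. So (V) fails.

**Example 9 (Theorem C covers further spaces).** Let $E$ consist of the bounded sequences $f$ for which $\lambda_0(f)=\lim f(2n)$ and $\lambda_1(f)=\lim f(2n+1)$ exist and satisfy
$$f(1)+f(2)=\lambda_0(f)+\lambda_1(f).$$
The test gives $G=\ell_\infty$.

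Given $0\le g\le a\in E$, choose $t\in[0,1]$ with $g(1)+g(2)=t(a(1)+a(2))$. For $n\ge2$, the sequence equal to $g$ up to index $n$ and to $ta$ afterwards lies in $[0,a]_E$. These sequences converge in order to $g$. By Theorem C, $E$ has (V) and (RK).

The positive functional $\lambda_0$ is dominated by the order continuous functional $f\mapsto f(1)+f(2)$. But $\lambda_0$ is not order continuous: it equals $1$ on the order null sequence $f_n(k)=(-1)^k\mathbf 1_{\{k>n\}}$, $n\ge2$. Under (O), positivity of $I-\Pi$ would force $\lambda_0=\Pi\lambda_0$. So $E$ has neither (O) nor the LDP. In particular, formula (1) cannot be dropped from the equivalence in Theorem A, nor (O) from Theorem B.

**Limits of the results.** Theorem 3.12 of [3] also says that on a pervasive space, order continuity of an order bounded operator can be tested on decreasing nets. That clause cannot be extended to our class, since it already fails for a space with the RDP [3, Example 5.5].

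For arbitrary $E$, Theorem D shows that (RK) implies
$$[0,a+b]_E\subset\operatorname{cl}\big([0,a]_E+[0,b]_E\big)\qquad(a,b\in E_+).$$
I do not know whether this condition implies (V) when $(\Delta)$ fails.
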